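# When are all minimal resolutions dg modules? Sharp forms of theorems of Shamash and Şega–Sireeshan

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f\neq0$ and $g$ be non-units of a local ring $(Q,\mathfrak n)$ with $fg=0$, and let $A=Q\langle y,t\mid \partial y=f,\ \partial t=gy\rangle$. We determine exactly when the minimal $Q$-free resolution of every $Q/(f)$-module is a semifree dg $A$-module. For exact zero divisors, and for arbitrary pairs in residue characteristic zero, we also determine when all these resolutions carry any dg $A$-module structure. This happens if and only if $f\notin\mathfrak n^2$ or $Q/(f)$ is a hypersurface of embedding dimension at most two. The main step is a converse to Shamash's theorem that also applies to non-principal ideals.

## 1. Introduction

Throughout, $(Q,\mathfrak n,k)$ is a noetherian local ring, $I\subseteq\mathfrak n$ is an ideal, and $R=Q/I$. Modules over $Q$ and $R$ are finitely generated, and $U^M$ denotes the minimal $Q$-free resolution of $M$.

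Fix a presentation $\widehat Q=S/J$ with $(S,\mathfrak p)$ regular local and $J\subseteq \mathfrak p^2$. A tilde denotes a lift to $S$, and a bar denotes reduction to $k$. A local ring is a *hypersurface* if its completion is a regular local ring modulo a principal ideal. Non-units $f,g$ form an *exact pair* if $\operatorname{ann}f=(g)$ and $\operatorname{ann}g=(f)$.

### Previous results

Buchsbaum and Eisenbud [BE] asked whether minimal resolutions are dg modules over Koszul complexes. Avramov [Av1] found obstructions and counterexamples; see [N] for recent work on related examples. The best positive results we know that apply to all $R$-modules are the following.

* **Shamash** ([Sh], [Av2, 2.2.2]). If $f\in\mathfrak n\setminus\mathfrak n^2$ and $fM=0$, then $U^M$ is a semifree dg module over the Koszul complex on $f$.
* **Şega and Sireeshan** [SS1]. If $f,g\in\mathfrak n\setminus\mathfrak n^2$, $fg=0$ and $fM=0$, then $U^M$ is a semifree dg module over $A=Q\langle y,t\mid\partial y=f,\partial t=gy\rangle$. If the pair is exact, then $Q/(f)\otimes_AU^M$ is the minimal resolution of $M$ over $Q/(f)$.
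* **Poincaré series.** Levin [L] characterized the *large* maps, those for which $\mathrm P^Q_M=\mathrm P^R_M\mathrm P^Q_R$ for all $M$. Avramov, Henriques and Şega [AHS] proved that a quasi-complete intersection (q.c.i.) ideal with $I\cap\mathfrak n^2=\mathfrak nI$ defines a large map. Pollitz and Şega [PS] proved analogues for Koszul complexes and observed that Levin's theorem extends to dg algebras.

### New results

We replace the sufficient conditions of [SS1] by necessary and sufficient ones.

**Theorem A.** *Let $0\ne f\in\mathfrak n$ and $g\in Q$ satisfy $fg=0$. Put $R=Q/(f)$ and $A=Q\langle y,t\mid\partial y=f,\partial t=gy\rangle$.*

1. *The resolution $U^M$ has a semifree dg $A$-module structure for every $R$-module $M$ if and only if*
$$f\notin\mathfrak n^2\quad\text{and}\quad \tilde f\tilde g\notin\mathfrak pJ .$$
*In that case all dg $A$-module structures on $U^M$ are isomorphic. For an exact pair, the condition $f\notin \mathfrak n^2$ alone suffices, and then $R\otimes_AU^M$ is the minimal $R$-free resolution of $M$.*

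2. *Assume that $(f,g)$ is an exact pair or that $\operatorname{char}k=0$. Then $U^M$ has a dg $A$-module structure for every $R$-module $M$ if and only if*
$$f\notin\mathfrak n^2,\quad\text{or}\quad R\text{ is a hypersurface with }\operatorname{edim}R\le2 .$$

If $f,g\notin\mathfrak n^2$, then $\tilde f\tilde g\notin\mathfrak p^3\supseteq \mathfrak pJ$, so part (1) contains the theorem of [SS1]. It also covers, for example, the non-exact pair $(x,u^2)$ in $k[[x,u]]/(x^2u,xu^2)$. In $k[x,u]/(x^3,u^2)$, the exact pair $(x,x^2)$ gives semifree structures for all modules. For the reversed pair $(x^2,x)$, some minimal resolution has no dg structure.

**Theorem B.** *Let $E$ be the Koszul complex on a minimal generating set of $I$. Assume $\operatorname{edim}R\ge3$, and assume that $\operatorname{char}k=0$ or that $I$ is q.c.i. The following are equivalent:*

1. *$I\cap\mathfrak n^2=\mathfrak nI$;*
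2. *$U^M$ has a semifree dg $E$-module structure for every $R$-module $M$;*
3. *$U^M$ has a dg $E$-module structure for every $R$-module $M$.*

*If $I$ is q.c.i., one may replace $E$ by the two-step Tate resolution of $R$. The bound $3$ cannot be lowered.*

Both converses come from the next theorem. A dg module structure over $Q\langle y\mid \partial y=f\rangle$ is the same as a map $\sigma$ of degree one with $\partial\sigma+\sigma\partial=f$ and $\sigma^2=0$.

**Theorem C.** *Let $f\in(I\cap\mathfrak n^2)\setminus\mathfrak nI$. Suppose that $\operatorname{edim}R\ge3$, or that $I=(f)$ and $R$ is not a hypersurface. Suppose also that one of the following holds:*

* *(a) $\operatorname{char}k=0$;*
* *(b) $f^j\notin\mathfrak nI^j$ for all $j\geq1$ (for $I=(f)$, this says that $f$ is not nilpotent);*
* *(c) $I$ is q.c.i.*

*Then there is an $R$-module $M$ such that $U^M$ has no dg module structure over $Q\langle y\mid\partial y=f\rangle$.*

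Section 2 treats semifree structures by adapting Levin's method and using [AHS]. The main new arguments are in Sections 4 and 5. We do not settle Theorem A(2) for non-exact pairs in positive residue characteristic.

### Standard facts

Dg algebras are non-negatively graded and strictly graded-commutative. Dg modules are bounded below, and are *semifree* if they are free as graded modules. A complex $U$ of free $Q$-modules is *minimal* if $\partial U\subseteq\mathfrak nU$.

**(F1)** If $W$ is semifree over $D$, then $W\otimes_D-$ and $\operatorname{Hom}_D(W,-)$ preserve quasi-isomorphisms [Av2, §1.3]. Suppose $D_0=Q$, each $D_i$ is finite free, and $H_0(D)=R$. Then every $R$-module has a degreewise finite semifree resolution $W$ over $D$ such that $W\otimes_Dk$ has zero differential (see [PS, §1]). We call $W$ *$D$-minimal*.

**(F2)** Let $K^Q=Q\langle e_1,\dots,e_e\mid\partial e_i=x_i\rangle$ be the Koszul complex on minimal generators of $\mathfrak n$. There is an isomorphism $H_1(K^Q)\cong J/\mathfrak pJ$ sending $[\sum a_ie_i]$ to the class of $\sum\tilde a_i\tilde x_i$. Write $\varepsilon_2(Q)$ for the dimension of this space.

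The *acyclic closure* $T$ of $k$ is obtained from $K^Q$ by successively adjoining variables that kill minimal generators of $H_1,H_2,\dots$. By Gulliksen and Schoeller, $T$ is the minimal resolution of $k$ [Av2, 6.3.5]. Hence $\operatorname{Tor}^Q(k,k)=\overline T$ as algebras and $\beta_2^Q(k)=\binom e2+\varepsilon_2(Q)$. These facts apply to any local ring. Hypersurfaces are the rings with $\varepsilon_2\le1$.

**(F3)** The ideal $I$ is *q.c.i.* if $H_1(E)$ is $R$-free and $H(E)=\bigwedge H_1(E)$. Examples are ideals generated by a regular sequence or by one member of an exact pair. For such $I$, adjoining to $E$ variables that kill a basis of $H_1(E)$ gives a minimal $Q$-free resolution of $R$, the *two-step Tate resolution* [AHS, §1]. If moreover $I\cap\mathfrak n^2=\mathfrak nI$, then $\mathrm P_M^Q=\mathrm P^R_M\mathrm P^Q_R$ for all $M$ [AHS, Theorem 6.2 and its proof].

## 2. Semifree structures

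Let $D$ be a dg algebra with $D_0=Q$, each $D_i$ finite free, and $H_0(D)=R$. There is a chain map $\iota\colon D\to T$ with $\iota(1)=1$, unique up to homotopy. If $D$ is minimal, $\bar\iota$ is therefore independent of choices.

**Proposition 2.1.** *The following are equivalent:*

1. *$U^M$ has a semifree dg $D$-module structure for every $R$-module $M$;*
2. *$U^k$ has such a structure;*
3. *$D$ is minimal and $\bar\iota$ is injective.*

*When these hold, all dg $D$-module structures on $U^M$ are isomorphic.*

*Proof.* Clearly (1) implies (2). Given a semifree structure on the complex $T=U^k$, we may take $1\in T_0$ as part of a basis. Then $a\mapsto a\cdot1$ is a chain map $D\to T$ that is split injective on graded $Q$-modules. So $\overline D$ is a subcomplex of $\overline T$, which gives (3).

Assume (3). Consider the morphisms of dg $D$-modules
$$\overline D\xleftarrow{\ \simeq\ }D\otimes_QT\xrightarrow{\ \eta\ }k\otimes_QT=\overline T ,$$
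where $D$ acts on $\overline T$ through $k$. Both $H(\eta)$ and $\bar\iota$ compute the map $\operatorname{Tor}^Q(D,k)\to\operatorname{Tor}^Q(k,k)$, so $H(\eta)$ is injective. Let $N$ be its image. Composing $\eta$ with a graded $k$-linear retraction $\overline T\to N$ gives a quasi-isomorphism of dg $D$-modules $D\otimes_QT\to N$.

Let $W$ be a $D$-minimal semifree resolution of $M$. Then
$$\overline W=W\otimes_D\overline D\simeq W\otimes_DN=(W\otimes_Dk)\otimes_kN .$$
The last complex has zero differential. Since $N\cong\overline D$ as graded vector spaces, it has the same finite dimension as $\overline W$ in each degree. Hence $\overline W$ has zero differential, and $W\cong U^M$. This proves (1).

For any dg $D$-structure on $U^M$, the augmentation $U^M\to M$ is $D$-linear for degree reasons. By (F1), $W\to M$ lifts to a $D$-linear quasi-isomorphism $W\to U^M$. Both complexes are minimal, so this is an isomorphism. ∎

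**Proposition 2.2.** *Let*
$$D=Q\langle y_1,\dots,y_r,t_1,\dots,t_m\mid \partial y_i=f_i,\ \partial t_j=z_j\rangle,$$
*where $f_i\in\mathfrak n$, the $z_j=\sum_ig_{ij}y_i$ are cycles, and $m=0$ is allowed. The conditions of Proposition 2.1 hold if and only if the $f_i$ are linearly independent in $\mathfrak n/\mathfrak n^2$ and the $m$ elements $\sum_i\tilde g_{ij}\tilde f_i$ are linearly independent in $J/\mathfrak pJ$.*

*Proof.* Injectivity of $\bar\iota$ in degree one means that the $f_i$ are independent. So in both directions we may take $x_i=f_i$ and $e_i=y_i$ for $i\le r$. Put $D'=Q\langle y_1,\dots,y_r\rangle\subseteq K^Q$. By (F2), the second condition says that the classes $[z_j]$ are independent in $H_1(K^Q)$.

If they are independent, extend them to a basis. Then $T$ can be built by adjoining variables to $D$, so it is semifree over $D$.

Otherwise $\sum u_jz_j=\partial w$ with $w\in K^Q_2$ and some $u_j$ a unit. For $b>r$, the coefficient of $e_b$ in $\partial w$ is zero. The $x_a$ are minimal generators, so each coefficient of $e_ae_b$ in $w$ with $b>r$ lies in $\mathfrak n$. Thus $w\equiv w'\pmod{\mathfrak n}$ for some $w'\in D'_2$.

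Choose $\iota$ to extend $D'\subseteq T$. The element $\iota(\sum u_jt_j)-w$ is a cycle, so it lies in $\partial T_3\subseteq\mathfrak nT_2$. Hence $\bar\iota$ kills the nonzero class of $\sum u_jt_j-w'$, and condition (3) fails. ∎

**Proposition 2.3.** *Let $I$ be q.c.i. with $I\cap\mathfrak n^2=\mathfrak nI$, and let $D$ be its two-step Tate resolution. Then every $U^M$ is a semifree dg $D$-module, and $R\otimes_DU^M$ is the minimal $R$-free resolution of $M$.*

*Proof.* Let $W$ be a $D$-minimal semifree resolution of $M$. Since $D\to R$ is a quasi-isomorphism, $R\otimes_DW$ is the minimal $R$-free resolution of $M$. The $Q$-ranks of $W$ therefore have generating series $\mathrm P^R_M\mathrm P^Q_R$, which equals $\mathrm P^Q_M$ by (F3). Hence $W$ is minimal over $Q$. ∎

**Lemma 2.4.** *Suppose $\operatorname{char}k=0$ and $fg=0$. Let $C$ be a semifree resolution of a $Q/(f)$-module $M$ over $K=Q\langle y\mid\partial y=f\rangle$, with $C_{<0}=0$. Then the action of $K$ on $C$ extends to $A=K\langle t\mid \partial t=gy\rangle$.*

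*Proof.* Multiplication by $gy$ is a cycle of degree one in $\operatorname{Hom}_K(C,C)$. By (F1),
$$H_1\operatorname{Hom}_K(C,C)\cong H_1\operatorname{Hom}_K(C,M)=0.$$
So $gy=\partial\tau-\tau\partial$ for a $K$-linear map $\tau$ of degree two. Let $t^{(i)}$ act as $\tau^i/i!$. The Leibniz rule holds because $\tau$ commutes with $gy$. ∎

## 3. A cohomology operator

In Sections 3–5, $f\in I\cap\mathfrak n^2$ and $K=Q\langle y\mid\partial y=f\rangle$. The constructions in this section are versions of those of Shamash [Sh], Eisenbud [E] and Avramov–Buchweitz [AB]; see also [PS, SS2]. We include proofs because $f$ may be a zero divisor.

Write a semifree dg $K$-module as $W=V\oplus yV$, with $V$ free over $Q$, and write $\partial v=dv-y\,cv$ for $v\in V$. The equation $\partial^2=0$ is equivalent to
$$d^2=fc,\qquad dc=cd .$$
We write $W=(V,d,c)$. The map $c$ extends to a $K$-linear chain map of degree $-2$ on $W$. It induces zero on $H(W)$, because $h(v+yv')=v'$ satisfies $\partial h+h\partial=-c$. The corresponding operator for $W\otimes_KW'$ is $c\otimes1+1\otimes c'$. Hence
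$$c\otimes 1=-1\otimes c'\quad\text{on }H(W\otimes_KW').\tag{3.1}$$

Let $U$ be a dg $K$-module that is free over $Q$, with $y$ acting as $\sigma$. Define a semifree module $W(U)$ by
$$V=\bigoplus_{i\ge0}s^{(i)}U,\qquad d(s^{(i)}u)=s^{(i)}\partial u+s^{(i-1)}\sigma u,\qquad c(s^{(i)}u)=s^{(i-1)}u,$$
where $|s^{(i)}|=2i$ and $s^{(-1)}=0$.

Consider the $K$-linear map $W(U)\to U$ that is the identity on $s^{(0)}U$ and zero on the other $s^{(i)}U$. It is a chain map, and it is a quasi-isomorphism. To see this, filter $W(U)$ by the subcomplexes $\sum_{j\le i}s^{(j)}U+\sum_{j<i}ys^{(j)}U$. The first one is $U$, and each later quotient is the cone of an isomorphism.

Since $f\in\mathfrak n^2$, we can choose $z\in\mathfrak nT_1$ with $\partial z=f$. Let $y$ act on $T$ as multiplication by $z$. From now on put
$$L=W(T)=(V,d,c),\qquad B=R\otimes_KL=(R\otimes_QV,d).$$
Then $L$ is a semifree resolution of $k$ over $K$, and $dV\subseteq\mathfrak nV$. In low degrees,
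$$V_0=Q,\qquad V_1=T_1,\qquad V_2=T_2\oplus Qs,\qquad ds=z,\quad cs=1,\quad cT_2=0 .$$
If $I=(f)$, then
$$B_2\to B_1\to B_0\to k\to0\quad\text{is exact.}\tag{3.2}$$
Indeed, if $v\in T_1$ and $\partial v=qf$, then $v-qz\in\partial T_2$.

For a dg $K$-module $N$, put
$$\mathcal H(N)=H(N\otimes_KL),$$
and let $\chi$ be the natural operator of degree $-2$ induced by $1\otimes c$. For a complex of $R$-modules, $\mathcal H(N)=H(N\otimes_RB)$. In particular $\mathcal H(k)=\overline V$, and $\chi$ is surjective on $\mathcal H(k)$.

If $W'=(V',d',c')$ is a semifree resolution of $N$, then $W'\otimes_KL$ maps quasi-isomorphically to both $N\otimes_KL$ and $W'\otimes_Kk$. So (3.1) gives
$$\mathcal H(N)\cong H(\overline{V'},\overline{d'}),\quad\text{with }\chi\text{ corresponding to }-\overline{c'}.\tag{3.3}$$

**Lemma 3.1.** *If $U^M$ has a dg $K$-module structure, then $\chi\mathcal H(M)=\chi^2\mathcal H(M)$.*

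*Proof.* Apply (3.3) to $W(U^M)$. By minimality, the reduced differential is $s^{(i)}u\mapsto s^{(i-1)}\bar\sigma u$. Put $N=\ker\bar\sigma/\operatorname{im}\bar\sigma$. Then
$$\mathcal H(M)\cong\operatorname{coker}\bar\sigma\oplus\bigoplus_{i\ge1}s^{(i)}N .$$
Both $\chi$ and $\chi^2$ have image $\bigoplus_{i\ge0}s^{(i)}N$. ∎

Extend $B_1\to B_0\to k$ to an $R$-free resolution $G$ of $k$. Choose a chain map $B\to G$ that is the identity in degrees $0$ and $1$.

**Lemma 3.2.** *If $f\notin\mathfrak nI$, there is a morphism $\xi\colon k\to\Sigma^2k$ in the derived category of $R$ with $\mathcal H(\xi)=-\chi$.*

*Proof.* Choose a $Q$-linear map $\lambda\colon I\to k$ with $\lambda(f)=1$. An element of $Z=\ker(B_1\to B_0)$ is represented by some $v\in V_1$ with $dv\in I$. Sending it to $\lambda(dv)$ gives a well-defined map $Z\to k$, because $d(IV_1)\subseteq\mathfrak nI$.

Let $\xi$ be given by the cocycle $G_2\to Z\to k$. Its pullback to $V_2$ is $v\mapsto\lambda(d^2v)=\overline{cv}$. So the composite $L\to B\to G\to\Sigma^2k$ equals $L\xrightarrow{c}\Sigma^2L\to\Sigma^2k$. Thus $c$ represents $\xi$ over $K$, and (3.1) finishes the proof. ∎

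## 4. Proof of Theorem C

Let $\mathfrak m$ be the maximal ideal of $R$, and put $n=\operatorname{edim}R$.

### Cases (a) and (b)

Put
$$M=\operatorname{coker}\big(d^*\colon B_1^*\to B_2^*\big),\qquad (-)^*=\operatorname{Hom}_R(-,R).$$
Suppose that $U^M$ has a dg $K$-module structure. We show that $n\le2$, and that $R$ is a hypersurface if $I=(f)$. This contradicts the hypotheses.

**Step 1: an endomorphism of $B_2\to B_1$.** We have
$$M\otimes_RB_i=\operatorname{Hom}_R(B_2,B_i)\big/\big(\operatorname{Hom}_R(B_1,B_i)\circ d\big).$$
The differential and $\chi$ are given by composing on the left with $d$ and $c$. Moreover $\mathcal H_0(M)=M\otimes_Rk=\operatorname{Hom}_R(B_2,k)$.

The identity of $B_2$ is a cycle of degree two. By Lemma 3.1, $\chi[\mathrm{id}]=\chi^2[\phi_2]$ for some cycle $\phi_2$ of degree four. Thus there are maps $\phi_2\colon B_2\to B_4$ and $\phi_1\colon B_1\to B_3$ with
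$$d\phi_2=\phi_1d\tag{4.1}$$
and $\bar c^{\,2}\bar\phi_2=\bar c$. Put $\psi_i=c\phi_i\in\operatorname{End}_R(B_i)$. Then
$$d\psi_2=\psi_1d,\qquad \bar c\,\bar\psi_2=\bar c .\tag{4.2}$$

**Step 2: $\bar\psi_1$ and $\bar\psi_2$ have the same nonzero eigenvalues, with multiplicities.** In this step, lift the $\phi_i$ to $Q$-linear maps on $V$, keeping the notation. Consider
$$\alpha=d\phi_1\colon V_1\to V_2,\qquad \beta=d\colon V_2\to V_1.$$
Equation (4.1) holds modulo $I$, and $d$ has entries in $\mathfrak n$. Hence
$$\beta\alpha=f\psi_1,\qquad \alpha\beta\equiv d^2\phi_2=f\psi_2\pmod{\mathfrak nI}.\tag{4.3}$$

In case (a), take traces. This gives $f(\operatorname{tr}\psi_1-\operatorname{tr}\psi_2)\in\mathfrak nI$, and so $\operatorname{tr}\bar\psi_1=\operatorname{tr}\bar\psi_2$. This argument uses only (4.1), which also holds for the pair $(\phi_1\psi_1^{j-1},\phi_2\psi_2^{j-1})$. Therefore $\operatorname{tr}\bar\psi_1^{\,j}=\operatorname{tr}\bar\psi_2^{\,j}$ for all $j\geq1$. Newton's identities give the claim.

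In case (b), let $\gamma_j$ denote the sum of the principal $j\times j$ minors of a square matrix. One always has $\gamma_j(\alpha\beta)=\gamma_j(\beta\alpha)$. By (4.3),
$$f^j\big(\gamma_j(\psi_1)-\gamma_j(\psi_2)\big)\in\mathfrak nI^j.$$
So $\gamma_j(\bar\psi_1)=\gamma_j(\bar\psi_2)$ for all $j$, which gives the claim.

**Step 3: a dimension count.** Return to maps over $R$, and put $p_i=\psi_i^{\,m}$ with $m$ large. By Step 2, $\bar p_1$ and $\bar p_2$ have the same rank $r$. By (4.2), $dp_2=p_1d$ and $\bar c\,\bar p_2=\bar c\ne0$. Hence $r\ge1$, and
$$\bar p_2(\ker\bar c)\subseteq\ker\bar c\cap\operatorname{im}\bar p_2,$$
where the right side has dimension $r-1$.

Identify $N=\overline B_1$ with $\mathfrak n/\mathfrak n^2$, and let $\pi\colon N\to \mathfrak m/\mathfrak m^2$ be the projection. The map $d$ induces $\ell\colon\overline B_2\to(\mathfrak m/\mathfrak m^2)\otimes N$, and $\ell\bar p_2=(1\otimes\bar p_1)\ell$. On the subspace $\bigwedge^2N\subseteq\overline T_2=\ker\bar c$, we have $\ell(u\wedge v)=\pi u\otimes v-\pi v\otimes u$. It follows that the map
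$$\textstyle\bigwedge^2N\to(\mathfrak m/\mathfrak m^2)\otimes\operatorname{im}\bar p_1,\qquad u\wedge v\mapsto\pi u\otimes\bar p_1v-\pi v\otimes\bar p_1u,$$
has rank at most $r-1$.

Its transpose is exterior multiplication $N_1\otimes N_2\to\bigwedge^2N^*$, where $N_1,N_2\subseteq N^*$ are subspaces of dimensions $n$ and $r$. Put $i=\dim(N_1\cap N_2)$. Using bases that extend a basis of the intersection, one sees that this map has rank $nr-\binom{i+1}2$. Since $i\le\min(n,r)$, we get
$$(n-1)r<\binom{i+1}{2}\le\frac{r(n+1)}2 .\tag{4.4}$$
Thus $n\le2$.

**Step 4: the principal case.** Suppose $I=(f)$. Then $\operatorname{rank}B_1=n$, so $1\le r\le n\le2$. The first inequality of (4.4) excludes $(n,r)=(2,1)$. Hence $r=n$, and $p_1$ is invertible.

By (3.2), $Z=dB_2$ is the second syzygy of $k$ in its minimal $R$-free resolution. It is stable under $p_1$. By Cayley–Hamilton it is also stable under $p_1^{-1}$. So $Z=p_1Z=dp_2B_2$, and $Z/\mathfrak mZ$ is a quotient of $\operatorname{im}\bar p_2$. Therefore
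$$\binom n2+\varepsilon_2(R)=\beta_2^R(k)\le n.$$
For $n\in\{1,2\}$ this gives $\varepsilon_2(R)\le1$, so $R$ is a hypersurface. This completes cases (a) and (b).

### Case (c)

We construct a module $M$ such that $\chi$ is nonzero and nilpotent on $\mathcal H(M)$. By Lemma 3.1, this suffices. The construction is modelled on Carlson's modules $L_\zeta$ in group cohomology.

**Step 1: a nonzero class in degree three.** The map $B\to G$ induces maps $\rho_N\colon\mathcal H(N)\to\operatorname{Tor}^R(N,k)$, natural in complexes of $R$-modules $N$. On $\overline T\subseteq\mathcal H(k)$, the map $\rho_k$ is the canonical algebra map $\operatorname{Tor}^Q(k,k)\to\operatorname{Tor}^R(k,k)$. It is surjective in degree one. We claim that
$$\rho_k(u)\ne0\quad\text{for some }u\in\overline T_3.\tag{4.5}$$

If $n\ge3$, this holds because $\bigwedge^3\operatorname{Tor}_1^R(k,k)$ embeds in $\operatorname{Tor}_3^R(k,k)$, by (F2).

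Otherwise $I=(f)$ and $\varepsilon_2(R)\ge2$. By (3.2), $\rho_k(\overline T_2)$ has codimension at most one in $\operatorname{Tor}_2^R(k,k)$. So it contains a class outside $\bigwedge^2\operatorname{Tor}^R_1(k,k)$. By (F2), the product of this class with any nonzero class of degree one is nonzero. This proves (4.5).

**Step 2: the module.** With $\xi$ as in Lemma 3.2, form an exact triangle
$$X\to k\xrightarrow{\ \xi^2\ }\Sigma^4k\to\Sigma X$$
in the derived category of $R$. The homology of $X$ is $k$ in degrees $0$ and $3$, and zero otherwise. Represent $X$ by a complex of finite free $R$-modules in non-negative degrees. Then $X'=X/X_{\le2}$ is quasi-isomorphic to $\Sigma^3M$, where
$$M=\operatorname{coker}(X_4\to X_3).$$
The map $\mathcal H(\xi^2)=\chi^2$ is surjective. So $\mathcal H(X)$ maps isomorphically onto $\ker\chi^2\subseteq\mathcal H(k)$.

**Step 3: $\chi$ is nilpotent on $\mathcal H(X')$.** Include $f$ in a minimal generating set of $I$. The resulting two-step Tate resolution of $R$ is semifree over $K$ and minimal over $Q$. By (3.3), $\chi=0$ on $\mathcal H(R)$.

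Long exact sequences now show that $\chi$ is nilpotent on $\mathcal H(X_{\le2})$. Since $\chi^2\mathcal H(X)=0$, the sequence $0\to X_{\le2}\to X\to X'\to0$ shows that $\chi$ is nilpotent on $\mathcal H(X')$.

**Step 4: $\chi$ is nonzero on $\mathcal H(X')$.** Take $u$ as in (4.5). The element $su\in\mathcal H_5(k)$ is killed by $\chi^2$, so it comes from some $w\in\mathcal H_5(X)$. Then $\chi w$ maps to $u$. By naturality, $\rho_X(\chi w)\ne0$ in $\operatorname{Tor}_3^R(X,k)$.

This group injects into $\operatorname{Tor}^R_3(X',k)$, because $\operatorname{Tor}^R_3(X_{\le2},k)=0$. Hence the image $w'$ of $w$ in $\mathcal H(X')$ satisfies $\chi w'\ne0$. Since $X'\simeq\Sigma^3M$, this proves Theorem C. ∎

## 5. The exceptional hypersurfaces

**Proposition 5.1.** *Let $0\ne f\in\mathfrak n^2$, and suppose $R=Q/(f)$ is a hypersurface.*

1. *The resolution $U^R$ has a semifree dg $K$-module structure.*
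2. *Suppose $\operatorname{edim}R\le2$, and let $C$ be $U^R$ with any such structure. For every $R$-module $M$ there is a dg $K$-module $F$ with $U^M\cong C\otimes_KF$.*

*Proof.* For any lift $\tilde f$, the ideal $J+(\tilde f)$ is principal and properly contains $J$. By Nakayama's lemma,
$$J\subseteq\mathfrak p\tilde f,\qquad \widehat R=S/(\tilde f).\tag{5.1}$$

(1) The complex $B$ is the dg algebra $(R\otimes_QT)\langle s\mid\partial s=z\rangle$. It is semifree over its subalgebra $G'=(R\otimes_QK^Q)\langle s\rangle$. By (5.1), $G'$ is Tate's resolution of $k$ over the hypersurface $R$ [T, Theorem 4]; exactness can be checked after completion.

Hence $B\to k\otimes_{G'}B$ is a quasi-isomorphism. It factors through $k\otimes_RB$, so $\mathcal H(R)\to\mathcal H(k)$ is injective.

The composite $R\to k\xrightarrow{\xi}\Sigma^2k$ is zero in the derived category of $R$. By Lemma 3.2, it follows that $\chi=0$ on $\mathcal H(R)$. Let $(V',d',c')$ be a $K$-minimal semifree resolution of $R$. Then $\overline{d'}=0$, and (3.3) gives $\overline{c'}=0$. So this resolution is minimal over $Q$.

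(2) We use a maximal Cohen–Macaulay approximation, in the sense of Auslander and Buchweitz, and a matrix factorization [E]. We may assume $M\neq0$.

*The approximation.* The ring $R$ is Gorenstein of dimension at most one. Choose an extension
$$0\to R^a\to Y\to M\to0$$
whose connecting map $(R^a)^*\to\operatorname{Ext}^1_R(M,R)$ is a minimal free cover. Then $\operatorname{Ext}_R^{>0}(Y,R)=0$, so $Y$ is maximal Cohen–Macaulay.

Put $F_2=Q^a$, and lift a minimal $Q$-free cover $F_0\to M$ to $Y$. This gives a surjection $F_2\oplus F_0=Q^q\to Y$. Call its kernel $N$.

*The matrix factorization.* The $S$-module $\widehat Y$ is torsion and has projective dimension one. So $N'=\ker(S^q\to\widehat Y)$ is free of rank $q$. It contains $\tilde fS^q$, so $JS^q\subseteq\mathfrak pN'$ by (5.1). Since $\widehat N=N'/JS^q$, the module $N$ is minimally generated by $q$ elements.

Choose $\beta\colon F_1=Q^q\to F_2\oplus F_0$ with image $N$. By Nakayama's lemma, the columns of a lift $\tilde\beta$ form a basis of $N'$. Hence $\tilde f\tilde\beta^{-1}$ has entries in $S$.

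The equations
$$\alpha\beta=f,\qquad\beta\alpha=f\tag{5.2}$$
are linear in the unknown map $\alpha\colon F_2\oplus F_0\to F_1$. We have just shown that they are solvable over $\widehat Q$. By faithful flatness they have a solution $\alpha$ over $Q$.

By (5.1), both $\tilde\alpha\tilde\beta$ and $\tilde\beta\tilde\alpha$ equal $\tilde f$ times an invertible matrix. In particular, $\tilde\alpha$ and $\tilde\beta$ are injective. If $\tilde\beta v\in\tilde fS^q=\tilde\beta\tilde\alpha S^q$, then $v\in\tilde\alpha S^q$, and the same holds with the two maps exchanged. Therefore the periodic complex formed by $R\otimes\alpha$ and $R\otimes\beta$ is exact.

*The dg module.* Write
$$\alpha=\begin{pmatrix}\partial_2&\sigma_0\end{pmatrix},\qquad\beta=\begin{pmatrix}\sigma_1\\ \partial_1\end{pmatrix}.$$
Equations (5.2) say precisely that
$$F=\big(0\to F_2\xrightarrow{\partial_2}F_1\xrightarrow{\partial_1}F_0\to0\big)$$
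is a complex with $\partial\sigma+\sigma\partial=f$ and $\sigma^2=0$. So $F$ is a dg $K$-module.

The complex $F$ is minimal. For $\partial_1$, this holds because $\operatorname{coker}\partial_1=M$ and $F_0\to M$ is a minimal cover. For $\partial_2$, note that $\alpha$ induces a map $Y\to R\otimes F_1$ whose restriction to $R^a$ is $R\otimes\partial_2$. The coordinates of $R\otimes\partial_2$ are thus functionals on $R^a$ that extend to $Y$. They lie in the kernel of the minimal cover $(R^a)^*\to\operatorname{Ext}^1_R(M,R)$, so their entries are non-units.

*Acyclicity.* The complex $R\otimes_KW(F)$ is
$$\cdots\xrightarrow{\alpha}R\otimes F_1\xrightarrow{\beta}R\otimes(F_2\oplus F_0)\xrightarrow{\alpha}R\otimes F_1\xrightarrow{\partial_1}R\otimes F_0\to0 .$$
It has $H_0=M$ and is exact in degrees at least two. Let $v\in R\otimes F_1$ satisfy $\partial_1v=0$. Then $\beta v=(\sigma_1v,0)$ maps to zero in $Y$. Since $R^a\to Y$ is injective, $\beta v=0$, and so $v\in\operatorname{im}\alpha$. Thus the complex resolves $M$.

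By (F1) there are quasi-isomorphisms
$$C\otimes_KF\xleftarrow{\ \simeq\ }C\otimes_KW(F)\xrightarrow{\ \simeq\ }R\otimes_KW(F)\xrightarrow{\ \simeq\ }M .$$
The complex $C\otimes_KF$ is $Q$-free because $C$ is semifree over $K$. It is minimal because $C$ and $F$ are. ∎

## 6. Proofs of Theorems A and B

**Proof of Theorem A(1).** The criterion and the uniqueness statement follow from Propositions 2.1 and 2.2, with $r=m=1$. For an exact pair, $A$ is the two-step Tate resolution of $R$. If $f\notin\mathfrak n^2$, then $(f)\cap\mathfrak n^2=\mathfrak nf$, so Proposition 2.3 gives the remaining assertions. ∎

**Proof of Theorem A(2).** Suppose $f\in\mathfrak n^2$ and $R$ is not a hypersurface of embedding dimension at most two. Since $f\ne0$, we have $f\notin\mathfrak nf$. Theorem C(a) or C(c) gives a module $M$ for which $U^M$ has no dg $K$-structure. It then has no dg $A$-structure.

Conversely, suppose first that $f\notin\mathfrak n^2$. For an exact pair, apply part (1). In characteristic zero, $U^M$ is semifree over $Q\langle y\mid\partial y=f\rangle$ by Proposition 2.2 with $m=0$, and Lemma 2.4 extends the action to $A$.

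Finally, suppose that $f\in\mathfrak n^2$ and that $R$ is a hypersurface with $\operatorname{edim}R\le2$. There is a dg $A$-structure on $C=U^R$ that is semifree over $K$. For an exact pair, take $C=A$. In characteristic zero, use Proposition 5.1(1) and Lemma 2.4. By Proposition 5.1(2), $U^M\cong C\otimes_KF$, and $A$ acts on this complex through $C$. ∎

**Proof of Theorem B.** Condition (1) says that the minimal generators of $I$ are linearly independent modulo $\mathfrak n^2$. So (1) implies (2) by Proposition 2.2 with $m=0$. For the Tate resolution, use Proposition 2.3. Clearly (2) implies (3).

If (1) fails, choose $f\in(I\cap\mathfrak n^2)\setminus\mathfrak nI$ and $y\in E_1$ with $\partial y=f$. A dg module over $E$, or over the Tate resolution, restricts to a dg module over $Q\langle y\mid\partial y=f\rangle$. So (3) fails by Theorem C.

For sharpness, let $Q$ be regular of dimension two and $I=(f)$ with $0\ne f\in\mathfrak n^2$. Then (1) fails, while (3) holds by Proposition 5.1. ∎
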